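\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
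\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\maxSpec}{maxSpec}

\begin{document}

\title[Local structure of PI Sklyanin algebras]{Poisson geometry and the local structure\\ of PI Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a complex Sklyanin algebra of any global dimension $d\ge3$, attached to a torsion point $\tau$ with $d\tau\neq0$. We describe the completion of $S$ at every nonzero point of the spectrum of its center. Up to Morita equivalence and the action of a finite cyclic group, it is a power series ring over $\C$, over the conifold algebra, or over a quiver form of a Sklyanin algebra of dimension $d-2p$, where $p$ is a secant rank. Under a coprimality condition the group disappears and the completions are determined up to isomorphism. For $d=4$ this extends the theorem of Walton, Wang and Yakimov on the Azumaya locus to the singular points of the center, and identifies the fiber algebras there. The proof uses a Poisson order structure to construct a grading on each completion.
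\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Sklyanin algebra $S=Q_d(E,\tau)$ is a deformation of the polynomial ring in $d$ variables which depends on an elliptic curve $E$ and a point $\tau\in E$. When $\tau$ has finite order, $S$ is module-finite over its center \cite{OF,TV}. Its finite-dimensional representations then split according to the points $y$ of $Y:=\maxSpec Z(S)$. Those supported at $y$ are the modules of finite length over the completion
\[
\wh S_y:=\varprojlim S/\mm_y^jS .
\]

For $d=4$, the main theorem of Walton, Wang and Yakimov \cite[Theorem 1.2]{WWY4} makes $S$ a Poisson order, finds the symplectic cores of $Y$, and shows that the Azumaya locus is the smooth locus. So $\wh S_y$ is a matrix algebra over a power series ring when $y$ is smooth. Building on \cite{Sm1,ST}, they also list the irreducible representations over the singular points. This leaves open the structure of $\wh S_y$ and of the fiber algebra $S/\mm_yS$ at those points. Each singular point is a symplectic core by itself, so the Brown--Gordon theorem \cite{BG} does not compare these algebras with one another.

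In this paper we describe $\wh S_y$ at every $y\ne0$, and we do so in every dimension $d$. The answer is recursive: Sklyanin algebras of dimensions $d-2,d-4,\dots$ occur as transverse slices of $S$.

\subsection{The completions of $S$}

\begin{hypothesis}[$S,d,n,\eta,\ell$]\label{hyp}
The base field is $\C$, and $S=Q_d(E,\tau)$ with $d\ge3$. The point $\tau$ has finite order $n$, and $\eta:=d\tau$ has order $\ell\ge2$. (If $d\tau=0$, then $S$ is a twist of a polynomial ring \cite{CKS}.)
\end{hypothesis}

Two kinds of algebras serve as local models. The first is the \emph{cyclic Sklyanin algebra} $\La_j=\La_j(E,\eta)$ of Definition \ref{def:cyc}. It is given by the relations of a $j$-dimensional Sklyanin algebra on a cyclic quiver with $\ell$ vertices.

The second is the \emph{conifold algebra} $\Gamma$; see \cite{VdB}. Its quiver has arrows $a_1,a_2\colon0\to1$ and $b_1,b_2\colon1\to0$, and its relations are $a_1b_ja_2=a_2b_ja_1$ and $b_1a_ib_2=b_2a_ib_1$. Its center is $R=\C[x_{ij}]/(x_{11}x_{22}-x_{12}x_{21})$, where $x_{ij}=a_ib_j+b_ja_i$. With $\mathfrak a=(x_{11},x_{12})$, put
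\[
\Gamma_{k,k'}:=\End_R(R^{\oplus k}\oplus\mathfrak a^{\oplus k'}),\qquad\text{so that }\ \Gamma=\Gamma_{1,1}.
\]
A hat on a graded algebra denotes its completion at the origin, and a \emph{block} is an indecomposable direct factor.

In Section \ref{sec:prelim} we obtain a finite map from $Y$ to a finite quotient of $X=H^0(E',L')^*$, where $L'$ has degree $d$ on $E'=E/\langle\eta\rangle$. The \emph{rank} of $y$ is the least $p$ such that the image of $y$ lies on the $p$-th secant cone of $E'$. For $y\neq0$ we have $1\le p\le\lceil d/2\rceil$. A \emph{model of rank $p$} is one of the graded algebras
\[
\La_{d-2p}[t_1,\dots,t_{2p}]\ \ (\text{if }2p<d),\qquad
\C[t_1,\dots,t_d]\ \ (\text{if }2p\ge d),\qquad
\Gamma[t_1,\dots,t_{d-3}]\ \ (\text{if }2p=d),
\]
with all arrows and variables in degree one. Let the group $\mu_n$ act on $S$ through the grading.

\begin{theorem}[Section \ref{sec:all}]\label{thm1}
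Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item The completion of $S\rtimes\mu_n$ at a point of rank $p\ge1$ of its center is Morita equivalent to $\wh K$ for a model $K$ of rank $p$.
\item If $y\in Y$ has rank $p\ge1$, then $\wh S_y$ is Morita equivalent to a block of $\wh K\rtimes C$. Here $K$ is a model of rank $p$, and $C$ is a subgroup of $\Z/n$ acting by graded automorphisms.
\item The algebras $\wh S_y$ and $S/\mm_yS$, for $y\in Y$, fall into finitely many isomorphism classes.
\end{enumerate}
\end{theorem}

When $n$ is prime to $d$, the variety $Y$ maps to $X$ itself and everything becomes explicit. For $\xi\in X$, write $\wh S_\xi$ for the product of the $\wh S_y$ with $y$ over $\xi$.

\begin{theorem}[Section \ref{sec:coprime}]\label{thm2}
Assume also that $\gcd(n,d)=1$. Let $y\in Y$ have rank $p\ge1$ and image $\xi\in X$.
\begin{enumerate}
\item If $2p<d$ and $\gcd(n,d-2p)=1$, then
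\[
\wh S_\xi=\wh S_y\cong M_{n^p}\bigl(\wh Q_{d-2p}(E,\tau_p)[[t_1,\dots,t_{2p}]]\bigr),
\]
where $\tau_p\in\langle\tau\rangle$ is defined by $(d-2p)\tau_p=d\tau$.
\item For any $p<d/2$, the algebra $\wh S_\xi$ is Morita equivalent to $(\wh\La_{d-2p}\rtimes\Z/n)[[t_1,\dots,t_{2p}]]$. A generator of $\Z/n$ translates $E$ by $2\tau$ and rotates the quiver by $\lambda$ steps, where $\lambda d\equiv d-2p \pmod n$.
\item If $2p\ge d$ and $y$ is smooth, then $\wh S_y\cong M_{n^{p-1}}(\C[[t_1,\dots,t_d]])$.
\item If $2p\ge d$ and $y$ is singular, then $d=2p$ and
\[
\wh S_y\cong M_{n^{p-2}}\bigl(\wh\Gamma_{k,n-k}[[t_1,\dots,t_{d-3}]]\bigr)\quad\text{for some }0<k<n .
\]
For each even $d$, all these values of $k$ occur.
\end{enumerate}
\end{theorem}

For example, in case (1) put $Q=Q_{d-2p}(E,\tau_p)$. The finite-dimensional $S$-modules supported at $y$ are equivalent to the nilpotent finite-dimensional modules over $Q[t_1,\dots,t_{2p}]$. Also $S/\mm_yS$ is the algebra of $n^p\times n^p$ matrices over the fiber of $Q$ at the origin. This is an elliptic analogue of Premet's description of reduced enveloping algebras as matrix algebras over transverse slices \cite{Pr}.

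\subsection{The $4$-dimensional case}
For $d=4$ we obtain explicit answers for all the orders considered in \cite{WWY4}. Let $\mathsf A_r$ be the path algebra of the double of an oriented $r$-cycle, modulo the paths of length $r$ and the paths of length $2$ that change direction.

\begin{theorem}[Section \ref{sec:four}]\label{thm3}
Let $S$ be a complex $4$-dimensional Sklyanin algebra whose automorphism $\sigma$ has finite order not dividing $4$. Let $y\neq0$ be a singular point of $Y$. Then one of the following holds.
\begin{enumerate}
\item $|\sigma|$ is odd and $\wh S_y\cong\wh\Gamma_{k,k'}[[t]]$, where $k$ and $k'$ are the dimensions of the two irreducible representations over $y$.
\item $|\sigma|$ is even, there are two irreducible representations over $y$, and $\wh S_y$ is Morita equivalent to $\C[[t_1,\dots,t_4]]\rtimes\Z/2$. The involution is $\mathrm{diag}(-1,-1,1,1)$.
\item $|\sigma|$ is even, there are four irreducible representations over $y$, and $\wh S_y$ is Morita equivalent to $\wh\Gamma[[t]]\rtimes\Z/2$. The involution changes the signs of $a_2,b_2$ and fixes $a_1,b_1,t$.
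\end{enumerate}
The fiber $S/\mm_yS$ is Morita equivalent to $\mathsf A_2$ in cases \textup{(1)} and \textup{(2)}, and to $\mathsf A_4$ in case \textup{(3)}.
\end{theorem}

The $\mathsf A_r$ are string algebras, so all indecomposable modules over these fibers are given by \cite{BR}. When $d\neq4$ and $\gcd(n,d)>1$, we do not compute the action of $C$ in Theorem \ref{thm1}(2).

\subsection{Methods and earlier work}
We work with $\La_d$, which is a Poisson order over $\C[X]$. Along the cone over $E'$, an associated graded ring of $\La_d$ is a matrix algebra over a family of copies of $\La_{d-2}$. A Hamiltonian derivation then splits the filtration. For $d\neq4$, Hamiltonian flows and scalings bring every other point close to this cone, so we can use induction on $d$. For $d=4$ this fails at the vertices of four quadric cones, and this is where the conifold appears.

The difference operators and the symmetrization used in Section \ref{sec:prelim} are due to Feigin and Odesskii; see \cite[\S2]{Od}. They also studied the center at points of finite order \cite{OF}. We claim no novelty for the central subalgebra used here, but we prove what we need about it. The bracket of Section \ref{sec:poisson} is their bracket for $E'$, whose leaves are studied in \cite{FO,CKS2}. The passage from a specialization to a Poisson order comes from \cite{Ha,BG}, and was applied to Sklyanin algebras in \cite{WWY3,WWY4}. Semiclassical precedents for our slices are the conormal Lie algebra along the curve \cite{MP} and Pym's normal form for $d=5$ \cite{Py}. For earlier work on singular points of the center in low dimensions, see also \cite{LB,DL}.

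\section{Preliminary results on cyclic Sklyanin algebras}\label{sec:prelim}

This section introduces the algebras $\La_d$ for all $d\ge1$, a polynomial subalgebra of their center, and their symmetries. Modules are right modules, and paths are composed from left to right.

\subsection{Definitions}
Write $E=\C/(\Z+\Z\omega)$, choosing the basis of the lattice so that $\tau$ and $\eta$ are represented by rational numbers. Then $\eta$ has denominator $\ell$.

\begin{notation}[$\theta,\kappa,V_m,R_m$]
Let $\theta$ be the odd Jacobi theta function, so that $\theta(z+1)=-\theta(z)$ and $\theta(z+\omega)=-e^{-\pi i\omega-2\pi iz}\theta(z)$. Put $\kappa(z)=\theta(z+\eta)/\theta(z)$. Let $\Theta_{d,c}$ be the $d$-dimensional space of entire functions with
\[
f(z+1)=f(z),\qquad f(z+\omega)=e^{-2\pi i(dz-c)}f(z).
\]
Fix $c$ and put $V_m=\Theta_{d,c+2m\eta}$ for $m\in\frac12\Z$. For $m\in\Z$ put
\begin{equation}\label{eq:rel}
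R_m=\{\kappa(z-w)g(z,w)\mid g\in\textstyle\bigwedge^2V_{m+1/2}\}\subset V_m\otimes V_{m+1}.
\end{equation}
We write $V_m(-D)$ for the subspace vanishing on a divisor $D$, and $\ev_u$ for evaluation at $u$.
\end{notation}

The Sklyanin algebra $Q_d(E,\tau)$, where $d\tau=\eta$, is generated by $V_0$ with relations $r(z,w+2\tau)$ for $r\in R_0$. See \cite[\S3]{CKS} for the equivalence of the usual definitions. We use the theorem of Tate and Van den Bergh \cite{TV} that, for $d\ge3$ and every $\tau\in E$, this algebra has Hilbert series $(1-t)^{-d}$ and global dimension $d$.

\begin{definition}[$\La_d$]\label{def:cyc}
Note that $V_{m+\ell}=V_m$ and $R_{m+\ell}=R_m$. For a multiple $N$ of $\ell$, let $\La_d^{(N)}$ be the quiver algebra with vertex idempotents $e_m$ for $m\in\Z/N$, with the space of arrows $V_m$ from $m$ to $m+1$, and with relations $R_m$. It is graded by path length. Put $\La=\La_d:=\La_d^{(\ell)}$.
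\end{definition}

A translation of $z$ shows that these algebras do not depend on $c$. The maps $f(z)\mapsto f(z-2m\tau)$ identify $V_0$ with $V_m$. Hence the paths of length $j$ from a given vertex form a copy of $Q_d(E,\tau)_j$, and $\La_d$ has global dimension $d$. Moreover $\La^{(n)}_d\cong S\rtimes\mu_n$. The group $\Z/n$ acts on this algebra by $e_m\mapsto e_{m+1}$ and $f(z)\mapsto f(z-2\tau)$, and
\begin{equation}\label{eq:fixed}
(\La_d^{(n)})^{\Z/n}\cong S,\qquad \La_d^{(n)}\rtimes\Z/n\cong M_n(S).
\end{equation}

For $d=1$ there are no relations. For $d=2$, the maps $f(z)\mapsto f(z+m\eta)$ identify $V_m$ with $V_0$. They identify $R_m$ with $\bigwedge^2V_0$, the kernel of restriction to the diagonal. So $Q_2=\Sym V_0$ and $\La_2=Q_2\rtimes\mu_\ell$.

\subsection{A central subalgebra}

\begin{notation}[$W,X,X_p$]
Put $\Nm f(z)=\prod_{j=0}^{\ell-1}f(z+j\eta)$. For $f\in V_m$, the multiplier of $\Nm f$ under $z\mapsto z+\omega$ does not depend on $m$. Let $W$ be the space of entire functions with this multiplier and with periods $1$ and $\eta$. Then $W=H^0(E',L')$ for a line bundle $L'$ of degree $d$ on $E'=E/\langle\eta\rangle$.

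Put $X=W^*$. For an effective divisor $D$ on $E'$, let $\langle D\rangle\subset X$ be the annihilator of $W(-D)$. Let $X_p$ be the union of the $\langle D\rangle$ with $\deg D=p$. It is an irreducible closed cone of dimension $\min(2p,d)$ \cite{La}. The \emph{rank} of $\xi\in X$ is the least $p$ with $\xi\in X_p$.
\end{notation}

Let $\mathcal H_p$ be the ring of holomorphic functions, $1$-periodic in each variable, on the set of $(u_1,\dots,u_p)\in\C^p$ with distinct images in $E'$. Let $T_1,\dots,T_p$ be commuting symbols such that moving $T_i$ past a function shifts $u_i$ by $\eta$. Put $\epsilon_i=\prod_{j\ne i}\theta(u_i-u_j)^{-1}T_i$. Then
\begin{equation}\label{eq:exch}
\kappa(u_i-u_j)\,\epsilon_i\epsilon_j=\kappa(u_j-u_i)\,\epsilon_j\epsilon_i\qquad(i\ne j).
\end{equation}
So the ordered monomials $\epsilon^\alpha$ form an $\mathcal H_p$-basis of a ring $\DD_p$. The elements $x_i:=\epsilon_i^\ell$ are central in $\DD_p$, because $\prod_{k=0}^{\ell-1}\theta(z+(k-1)\eta)/\theta(z+(k+1)\eta)=1$. The functions $F(u_i)$ with $F\in W$ are central too. By \eqref{eq:rel}, \eqref{eq:exch} and $\kappa(-\eta)=0$, there is a homomorphism
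\[
\beta_p\colon\La\to M_\ell(\DD_p),\qquad e_m\mapsto E_{mm},\qquad f\mapsto E_{m,m+1}\sum_if(u_i)\epsilon_i\quad(f\in V_m).
\]
Evaluating coefficients at a point $u$ gives a $\La$-module $M(u)$ with basis $\epsilon^\alpha$. Here $\epsilon^\alpha$ sits at the vertex $m+|\alpha|$ for a chosen $m$.

\begin{proposition}[$z_F,Z_0$]\label{prop:center}
Let $d\ge1$.
\begin{enumerate}
\item There is a linear map $F\mapsto z_F$ from $W$ to the central elements of $\La$ of degree $\ell$, such that $\beta_p(z_F)=\sum_iF(u_i)x_i$ for all $p$.
\item The $z_F$ generate a copy $Z_0$ of $\C[X]$, over which $\La$ is free of rank $\ell^{d+1}$.
\item Let $f\in V_m$ vanish at $b$, and put $f_j(z)=f(z)\,\theta(z-b-2j\eta)/\theta(z-b)\in V_{m+j}$. Then $e_mz_{\Nm f}=\pm f_0f_1\cdots f_{\ell-1}$, with a sign depending only on $\eta$.
\item Let $0\neq\chi\in\Theta_{j,c_1}$ with $j<d$. Multiplying arrows by $\chi$ gives a homomorphism $\La_{d-j}\to\La_d$, which sends $z_F$ to $z_{F\Nm\chi}$.
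\end{enumerate}
\end{proposition}

\begin{proof}
Take $p=d$ and $u$ general. Then all the maps $V_m\to\C^d$, $f\mapsto(f(u_i+\alpha_i\eta))_i$, are bijective. So $M(u)$ is generated by $\epsilon^0$, and comparing Hilbert series gives $e_m\La\cong M(u)$. In particular $\beta_d$ is injective.

For $f_j$ as in (3), consider
\[
\Phi(z_0,\dots,z_{\ell-1})=\sum_{\pi\in\mathfrak S_\ell}\ \prod_jf_j(z_{\pi j})\prod_{i<j}\kappa(z_{\pi j}-z_{\pi i}).
\]
Divide $\Phi$ by $\prod_jf(z_j)/\theta(z_j-b)$. The quotient has the same multipliers as $\prod_j\theta(z_j-b-(\ell-1)\eta)$. It is symmetric with at most simple poles along the diagonals, so it is entire. Hence it is a constant multiple of this product. At $z_j=z+j\eta$ every summand of $\Phi$ has a factor $\kappa(-\eta)=0$, since $\ell\eta\in\Z$. Thus $\Phi=0$.

Now expand $\beta_p(f_0\cdots f_{\ell-1})$ as a sum over words $\epsilon_{i_0}\cdots\epsilon_{i_{\ell-1}}$. The coefficient of a word is $\prod_jf_j(z_j)$, where $z_j=u_{i_j}+s\eta$ and $s$ counts the earlier occurrences of the letter $i_j$. Fix a content $\alpha$ with all $\alpha_i<\ell$. By \eqref{eq:exch}, a word of this content divided by $\prod_{i<j}\kappa(z_j-z_i)$ depends only on $\alpha$. These words correspond to the nonzero summands of $\Phi$ at the points $u_i+s\eta$, $0\le s<\alpha_i$. So they contribute zero in total. The word $\epsilon_i^\ell$ has coefficient $\prod_jf_j(u_i+j\eta)=\pm\Nm f(u_i)$.

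Every $F\in W$ is a multiple of $\Nm f$ for some $0\neq f\in V_m$: take $f$ vanishing at lifts of $d-1$ zeros of $F$. Since $\beta_d$ is injective, (1) and (3) follow. Part (2) holds because $M(u)\cong e_m\La$ is free of rank $\ell^d$ over $\C[x_1,\dots,x_d]$, and $F\mapsto(F(u_i))_i$ is bijective for general $u$. Part (4) follows from \eqref{eq:rel} and (3).
\end{proof}

Specializing the $x_i$ in $M(u)$ to numbers, we obtain:
\begin{equation}\label{eq:small}
\text{a general point of $X_p$ is the $Z_0$-character of a $\La$-module of dimension $\ell^p$.}
\end{equation}
For $p=1$ and $x_1=1$ we call this module $P(u)$. It has a basis $v_m$, $m\in\Z/\ell$, with $v_mf=f(u+m\eta)v_{m+1}$. Its character is $\ev_u$.

The $(n/\ell)$-th Veronese subring of $Z_0$ is central in $\La^{(n)}$. Let $\Sigma\subset GL(X)$ be the finite group generated by $\mu_{n/\ell}$ and translation by $2\tau$. By \eqref{eq:fixed}, $S$ is finite over its central subalgebra $Z_0^\Sigma$. Since $\Sigma$ preserves ranks, this defines the ranks used in Theorem \ref{thm1}. If $\gcd(n,d)=1$, then $\ell=n$ and $\Sigma$ is trivial.

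\begin{example}\label{ex:low}
Over $X\setminus0$, the algebra $\La_1$ is a matrix algebra of degree $\ell$ over $Z_0$. The algebra $\La_2$ is Azumaya of degree $\ell$ over the smooth surface $(V_0^*\setminus0)/\mu_\ell$. For $d=2$ the map $V_0^*\to X$ is $\rho\ev_u\mapsto\rho^\ell\ev_u$. The composite $E\to\PP(V_0^*)\to\PP(X)$ is the \'etale map $E\to E'$ followed by a double cover. So, away from the origin, the centers of $Q_2$ and $\La_2$ have ramification indices at most $2$ over $X$.
\end{example}

\subsection{Symmetries}

\begin{notation}[$\gamma_{\lambda,\nu}$]
For $\lambda,\nu\in\Z/\ell$ with $d\nu=2\lambda$, let $\gamma_{\lambda,\nu}$ be the automorphism of $\La_d$ given by $e_m\mapsto e_{m+\lambda}$ and $f(z)\mapsto f(z-\nu\eta)$. It fixes $Z_0$ by Proposition \ref{prop:center}(3), and its order divides $\ell$.
\end{notation}

\begin{lemma}\label{lem:untwist}
Suppose that $\langle\tau\rangle=\langle\eta\rangle$, $\gcd(j,\ell)=1$, $\lambda\eta=j\tau$ and $\nu\eta=2\tau$. Let $g\in GL_N(\C)$ satisfy $g^\ell=1$. Then the fixed ring of $\mathrm{Ad}(g)\otimes\gamma_{\lambda,\nu}$ in $M_N(\C)\otimes\La_j$ is isomorphic over $Z_0$ to $M_N(Q_j(E,\tau'))$, where $\tau'\in\langle\tau\rangle$ and $j\tau'=\eta$.
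\end{lemma}

\begin{proof}
Choose $h$ with $h\lambda=1$ in $\Z/\ell$. Then $\tau'=h\tau$, and $\gamma_{\lambda,\nu}^h$ rotates the quiver by one step and translates by $2\tau'$. Conjugation by $\sum_mg^{hm}\otimes e_m$ removes the action on $M_N(\C)$. Now apply \eqref{eq:fixed}.
\end{proof}

\begin{lemma}\label{lem:rigid}
A derivation $\delta$ of $\La_d$ of degree $0$ which kills $Z_0$ and the $e_m$ equals $\ad(\sum s_me_m)$ for some $s_m\in\C$.
\end{lemma}

\begin{proof}
The automorphisms $\exp(s\delta)$ permute the finitely many simple modules with a given $Z_0$-character, so they fix each of them. For general $u$ the module $P(u)$ is simple. Hence $\delta$ preserves the hyperplane $V_m(-u)$ for general $u$. The $\ev_u$ form a connected family of eigenvectors spanning $V_m^*$, so $\delta$ acts on $V_m$ by a scalar $c_m$. Finally $\sum c_m=0$, because $\delta(z_F)=0$.
\end{proof}

\section{Poisson orders on cyclic Sklyanin algebras}\label{sec:poisson}

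Here we make $\La$ a Poisson $Z_0$-order and study the subsets of $X$ preserved by its Hamiltonian flows. Assume that $d\ge3$.

\subsection{Specialization and the bracket}
Put $\zeta(z)=\sum_{k=0}^{\ell-1}(\theta'/\theta)(z+k\eta)$. For $F,G\in W$ put
\begin{align*}
H_{F,G}(u,v)={}&-d\,\zeta(u-v)\bigl(F(u)G(v)-F(v)G(u)\bigr)\\
&+F'(u)G(v)+F'(v)G(u)-F(u)G'(v)-F(v)G'(u).
\end{align*}
This function is entire and symmetric. We have $\zeta(z+\omega)=\zeta(z)-2\pi i\ell$, and the multiplier of $W$ has logarithmic derivative $-2\pi id\ell$. It follows that $H_{F,G}\in W\otimes W$. We view it as a quadratic form on $X$.

\begin{proposition}\label{prop:poisson}
The algebra $\La$ is a Poisson $Z_0$-order with $\{z_F,z_G\}=H_{F,G}$. In particular, each vector field $\{z_F,-\}$ on $X$ extends to a derivation $\partial_F$ of $\La$, depending linearly on $F$.
\end{proposition}

\begin{proof}
Let $\kappa_\hbar$ be $\kappa$ with $\eta$ replaced by $\eta+d\hbar$. Keep the arrows of $\La$ and replace the relations \eqref{eq:rel} by $\kappa_\hbar(z-w-2\hbar)\,g(z-\hbar,w+\hbar)$. After the substitutions $f(z)\mapsto f(z-2m\hbar)$ on $V_m$, these are the relations \eqref{eq:rel} for $\eta+d\hbar$. So the Hilbert series is independent of $\hbar\in\C$, and we get a flat deformation of $\La$ over $\C[[\hbar]]$. As in \cite[\S2.2]{BG}, the formula $a\mapsto(\ell\hbar)^{-1}[\tilde z,\tilde a]\bmod\hbar$, where tildes denote lifts, makes $\La$ a Poisson order over its center.

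The ring $\DD_p$ and the map $\beta_p$ deform along with $\La$: let $T_i$ shift $u_j$ by $\delta_{ij}(\eta+d\hbar)-2\hbar$. Then $x_i=\prod_{j\ne i}\prod_{k=0}^{\ell-1}\theta(u_i-u_j+k(\eta+d\hbar))^{-1}\,T_i^\ell$. Expanding commutators to first order gives, on the center of $\DD_p$,
\[
\{x_i,G(u_j)\}=(d\delta_{ij}-2)G'(u_j)x_i,\qquad \{x_i,x_j\}=-2d\,\zeta(u_i-u_j)x_ix_j\quad(i\ne j).
\]
The bracket of two central elements does not depend on their lifts. Therefore
\[
\beta_p\{z_F,z_G\}=\Bigl\{\sum_iF(u_i)x_i,\ \sum_jG(u_j)x_j\Bigr\}=\sum_{i,j}H_{F,G}(u_i,u_j)x_ix_j .
\]
The result follows because $\beta_d$ is injective.
\end{proof}

\subsection{Invariant subsets}
Call a subset of $X$ \emph{invariant} if it is stable under $\C^\times$ and under the local flows of all $\{z_F,-\}$. Closures and irreducible components of invariant constructible sets are invariant.

\begin{lemma}\label{lem:cones}
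\textup{(1)} If $d\neq4$, every closed invariant subset of $X$ with a nonzero point meets $X_1\setminus0$.

\textup{(2)} If $d=4$, every irreducible invariant hypersurface is a quadric containing $X_1$.
\end{lemma}

\begin{proof}
Let $\deg D<d$, and lift the points of $D$ to $\C$. Each $\xi\in\langle D\rangle$ has the form $\xi(G)=\Res_D(G\phi)$ for a unique principal part $\phi$ with poles bounded by $D$. For $F\in W(-D)$ we have
\begin{equation}\label{eq:res}
\{z_F,z_G\}(\xi)=-d\,\Res_D(FG\phi^2)+2\Res_D(F'\phi)\,\xi(G).
\end{equation}
For reduced $D$ this is read off from $H_{F,G}$, and the general case follows by continuity. So $\{z_F,-\}$ is tangent to $\langle D\rangle$, and it equals $-dF\phi^2$ modulo the radial field.

Suppose that $\xi$ lies in no $\langle D'\rangle$ with $D'<D$. Then the principal parts of the $F\phi^2$ span a space of dimension $r(D):=\dim W(-D)-\dim W(-2D)$. If $r(D)\ge2$, one of them is not proportional to $\phi$. In that case, any closed invariant set containing $\xi$ meets $\langle D\rangle$ in dimension at least $2$.

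(1) Let $T$ be the subset, and first let $d\ge5$. Choose $0\neq\xi\in T$ of least rank $p$, and $D$ of degree $p$ with $\xi\in\langle D\rangle$. Suppose that $p\ge2$. Since $p\le\lceil d/2\rceil$, Riemann--Roch gives $r(D)=p$ if $2p<d$, and $r(D)\ge p-1\ge2$ otherwise. So $T$ has a nonzero point in a hyperplane $\langle D'\rangle$ of $\langle D\rangle$. This contradicts the choice of $p$.

Now let $d=3$. If $T$ misses $X_1\setminus0$, it is a finite union of lines, and the induced bivector on $\PP^2$ vanishes at the corresponding points. This bivector is a section of $\OO(3)$. By \eqref{eq:res} with $\deg D=1$ and $2$, it vanishes on the cubic $E'$ and is not identically zero. So it vanishes nowhere else, a contradiction.

(2) The quadrics containing $E'\subset\PP^3$ form a pencil with four singular members, each of rank $3$. Any other irreducible hypersurface has a point off $E'$ on a smooth member. The lines of a smooth member are secants $\langle D\rangle$ with $\OO(2D)\not\cong L'$, so $r(D)=2$. Hence an invariant hypersurface contains both lines through each of its points on this quadric off $E'$. So it equals the quadric.
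\end{proof}

\section{The slice along the elliptic cone}\label{sec:slice}

The goal of this section is to compute the completion of $\La$ at points of rank one. Fix an automorphism $\gamma=\gamma_{\lambda,\nu}$ of $\La$, possibly the identity.

\begin{definition}[$\La^{[p]}$, germs]
Let $g\in GL_\ell(\C)$ be the permutation matrix with $gE_{ij}g^{-1}=E_{i+\nu,j+\nu}$. For $0\le2p<d$ put
\[
\La^{[p]}=M_\ell(\C)^{\otimes p}\otimes\La_{d-2p}[t_1,\dots,t_{2p}].
\]
Equip it with the central subalgebra $Z_0(\La_{d-2p})[t_1,\dots,t_{2p}]$ and the automorphism $\mathrm{Ad}(g)^{\otimes p}\otimes\gamma_{\lambda-p\nu,\nu}$, which fixes the $t_i$. Thus $\La^{[0]}=\La$. The \emph{germ} of $\La^{[p]}$ at a point of this central subalgebra is the completed algebra, together with the completed central subalgebra and the automorphism.
\end{definition}

\begin{theorem}\label{thm:slice}
Let $d\ge3$ and $0\neq\xi\in X_1$. The germ of $\La$ at $\xi$ is isomorphic to the germ of $\La^{[1]}$ at the origin.
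\end{theorem}

The proof is given at the end of the section.

\begin{notation}[$\OO,\pp,\BB,I$]
After scaling, $\xi=\ev_{u_0}$. In this section $\wh Z\subset\wh\La$ denote the completions of $Z_0\subset\La$ at $\xi$. The parametrization $\rho^\ell\ev_u$ identifies the complete local ring of $X_1$ with $\OO=\C[[u-u_0,\rho-1]]$. Let $\pp$ be the kernel of $\wh Z\to\OO$. A local holomorphic retraction of $X$ onto $X_1$ gives an inclusion $\OO\subset\wh Z$. Theta functions depending on $u$ are taken with coefficients in $\OO$.

Let $\BB=\bigoplus_{k\in\Z/\ell}M_\ell(\OO)e'_k$, with central idempotents $e'_k$, and put $e_{m,i}=E_{ii}e'_{m-i}$. The map $\beta_1$ gives a homomorphism $\wh\La\to\BB$ extending $\wh Z\to\OO$, with
\begin{equation}\label{eq:B}
e_m\mapsto\sum_ie_{m,i},\qquad f\mapsto\rho\sum_if(u+i\eta)E_{i,i+1}e'_{m-i}\quad(f\in V_m).
\end{equation}
Let $I$ be its kernel.
\end{notation}

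\subsection{Simple modules and their extensions}
By \eqref{eq:rel}, for every point $a$ we have
\begin{equation}\label{eq:onto}
\{r(a,\cdot)\mid r\in R_m\}=V_{m+1}(-(a+\eta)).
\end{equation}

\begin{lemma}\label{lem:simples}
The map $\wh\La\to\BB$ is onto, and $I$ lies in the Jacobson radical of $\wh\La$.
\end{lemma}

\begin{proof}
The simple $\BB$-modules restrict to the modules $P(u_0-k\eta)$. These are simple and pairwise non-isomorphic, because $V_m$ has no base points and separates points. Surjectivity follows from the density theorem and Nakayama's lemma.

Let $N$ be any simple $\wh\La$-module. By Proposition \ref{prop:center}(4), the spaces $V_m(-u_0)$ give an action of $\La_{d-1}$ on $N$ with $Z_0$-character $0$. By Proposition \ref{prop:center}(2) they act nilpotently. So for some $m$ there is $0\neq v_0\in Ne_m$ with $v_0V_m(-u_0)=0$. Write $v_0f=f(u_0)v_1$. By \eqref{eq:onto}, $v_1$ is killed by $V_{m+1}(-(u_0+\eta))$. Continuing, we obtain vectors $v_j$ with $v_jf=f(u_0+j\eta)v_{j+1}$. Then $v_0z_F=F(u_0)v_\ell$, so $v_\ell=v_0$. Hence $N\cong P(u_0-m\eta)$, and $I$ kills $N$.
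\end{proof}

Lifting matrix units, we now regard $\BB$ as an $\OO$-subalgebra of $\wh\La$ containing the $e_m$. Write $x=x^0+x^+$ according to $\wh\La=\BB\oplus I$. Decompose $J:=I/I^2$ as $M_\ell(\C)\otimes\bigoplus_{k,k'}J_{k,k'}$, where $J_{k,k'}=e_{k,0}Je_{k',0}$.

Fix $k$ and $k'$, and put $a_m=u+(m-k)\eta$ and $b_m=u+(m-k')\eta$. For $f\in V_m$ define $\phi_m(f)\in J_{k,k'}$ by
\[
e'_kf^+e'_{k'}\equiv E_{m-k,\,m+1-k'}\otimes\phi_m(f)\pmod{I^2}.
\]
The relations of $\La$, read modulo $I^2$, give
\begin{equation}\label{eq:cocycle}
\phi_{m+1}\bigl(r(a_m,\cdot)\bigr)+\phi_m\bigl(r(\cdot,b_{m+1})\bigr)=0\qquad(r\in R_m).
\end{equation}

Put $\chi_a(z)=\theta(z-a)\theta(z-a+\eta)$. The functions in $V_m$ vanishing at $a_m$ and $a_m-\eta$ form the space $\chi_{a_m}V'_k$, where
\[
V'_k=\Theta_{d-2,\,c'+2k\eta},\qquad c'=c-2u+\eta+\omega .
\]
Let $\La'$ be the cyclic Sklyanin algebra over $\OO$ with arrows $V'_k$, and let $\OO[W']$ be its central subalgebra from Proposition \ref{prop:center}. Translating $z$ by $2(u-u_0)/(d-2)$ gives $\La'\cong\La_{d-2}\otimes\OO$.

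\begin{lemma}\label{lem:gen}
\textup{(1)} For $k'=k+1$ and $\varphi\in V'_k$, the element $\psi(\varphi):=\phi_m(\chi_{a_m}\varphi)\in J_{k,k+1}$ does not depend on $m$.

\textup{(2)} These elements generate $J$ as a $\BB$-bimodule.
\end{lemma}

\begin{proof}
(1) Here $b_{m+1}=a_m$. In \eqref{eq:rel}, choose $g$ with $g(a_m,z)=\theta(z-a_m)^2\varphi(z)$. Then $r(a_m,\cdot)=\chi_{a_{m+1}}\varphi$ and $r(\cdot,a_m)=-\chi_{a_m}\varphi$. Apply \eqref{eq:cocycle}.

(2) Otherwise $J$ has a simple quotient bimodule $\bar J$ in which all $\psi(\varphi)$ vanish. It has a single nonzero component $\bar J_{k,k'}$, of dimension one. The map $x\mapsto x^+$ induces a continuous derivation $\Delta\colon\wh\La\to\bar J$ which kills the $e_m$ and is nonzero on $I$. It is determined by the resulting functionals $\phi_m\in V_m^*$, which satisfy \eqref{eq:cocycle} with $u=u_0$. We will show that $\Delta$ factors through $\BB$, which is a contradiction.

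First, $\phi_m$ kills $V_m(-a_m-b_m)$. For $k'=k+1$ this is our assumption. Otherwise $a_m\ne b_{m+1}$, and we take $g\in\bigwedge^2V_{m+1/2}(-a_m)$ in \eqref{eq:rel}. Then $r(a_m,\cdot)=0$, while $r(\cdot,b_{m+1})$ runs over $V_m(-a_m-b_m)$. So the claim follows from \eqref{eq:cocycle}.

Suppose that $k\ne k'$. Then $\phi_m=s'_m\ev_{a_m}+s_m\ev_{b_m}$ for some scalars, and \eqref{eq:cocycle} becomes $(s_{m+1}+s'_m)\,r(a_m,b_{m+1})=0$. By \eqref{eq:onto}, $s'_m=-s_{m+1}$. This says that $\Delta$ is inner, so it factors through $\BB$.

Suppose that $k=k'$. Then $\phi_0$ lies in a space of dimension $2$. By \eqref{eq:onto} and \eqref{eq:cocycle}, $\phi_m$ determines $\phi_{m+1}$ on a hyperplane. So the solutions of \eqref{eq:cocycle} form a space of dimension at most $\ell+1$. The derivations factoring through $\BB$ already give $\ell+1$ dimensions: there are $\ell-1$ from commutators with diagonal matrices, together with $\partial/\partial u$ and $\partial/\partial\rho$.
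\end{proof}

\subsection{The associated graded algebra}
Put $e=\sum_ke_{k,0}$ and $A=e\wh\La e$, so that $\wh\La=M_\ell(\C)\otimes A$. Let $\gr$ refer to the $I$-adic filtration. Let $\iota\colon\La'\to\wh\La$ be the homomorphism that multiplies arrows by $\chi_u$.

\begin{proposition}\label{prop:gr}
For $x\in\La'$ of degree $s$, we have $e\iota(x)e\in I^s$. The induced map $\psi\colon\La'\to\gr A$ is an isomorphism of graded $\OO$-algebras, and it takes $\OO[W']$ onto $\gr\wh Z$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gen}(2), $e'_k(I^j/I^{j+1})e'_{k'}=0$ unless $k'-k\equiv j\pmod\ell$. Let $f\in\chi_uV'_m$ and $0\le h,h'<\ell$. The $I$-adic order of $e_{m,-h}\,f\,e_{m+1,-h'}$, if finite, is therefore congruent to $1+h'-h$ modulo $\ell$. By \eqref{eq:B} it is positive when $h\in\{0,1\}$, since $f(u)=f(u-\eta)=0$. Hence this order is at least $1+h'-h$, with strict inequality when $h>0=h'$.

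Expand a product $e_{m,0}f_1\cdots f_se_{m+s,0}$ of such elements by inserting the idempotents $e_{m+i,-h_i}$. The lower bounds add up to $s$. If some $h_i$ is nonzero, one of the inequalities is strict. So the product lies in $I^s$ and is congruent to $\prod_i(ef_ie)$ modulo $I^{s+1}$. Thus $\psi$ is a homomorphism. In degree one it is the map of Lemma \ref{lem:gen}, so it is onto.

By Proposition \ref{prop:center}(4), $\iota$ maps $W'$ onto $W(-2u)$, the conormal module of $X_1$. So the images $w_1,\dots,w_{d-2}$ of an $\OO$-basis of $W'$ generate $\pp$, and $\wh Z=\OO[[w_1,\dots,w_{d-2}]]$. Take a homogeneous basis $B_1,\dots,B_N$ of $\La'$ over $\OO[W']$, where $N=\ell^{d-1}$. Give the element $w^\alpha e\iota(B_i)e$ the weight $\ell|\alpha|+\deg B_i$. Since $\psi$ is onto and $A$ is complete, these elements of weight at least $j$ span $eI^je$ topologically over $\OO$.

In particular, the $N$ elements $e\iota(B_i)e$ generate $A$ over $\wh Z$. But $A$ is free over $\wh Z$ of rank $\ell^{d+1}/\ell^2=N$, so they are a basis. Hence the elements of weight $j$ give an $\OO$-basis of $\gr^jA$. This proves the remaining assertions.
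\end{proof}

\subsection{Proof of Theorem \ref{thm:slice}}
By Proposition \ref{prop:gr}, $\gr\wh\La\cong M_\ell(\C)\otimes\La'$. We first compute the action of $\gamma$ on this ring. By \eqref{eq:B}, it sends $E_{ij}e'_k$ to $E_{i+\nu,j+\nu}e'_{k+\lambda-\nu}$. By Lemma \ref{lem:gen}(1), for $\varphi\in V'_{m-i}$ we have
\[
E_{ii}\otimes\psi(\varphi)\equiv e_{m,i}\,f\,e_{m+1,i}\pmod{I^2},\qquad f=\chi_{u+i\eta}\varphi .
\]
The right side does not depend on the lifts of the idempotents, since $e_{m,i}f$ and $fe_{m+1,i}$ lie in $I$. So $\gamma$ sends this element to $E_{i+\nu,i+\nu}\otimes\psi(\varphi(z-\nu\eta))$. Thus $\gamma$ acts as $\mathrm{Ad}(g)\otimes\gamma_{\lambda-\nu,\nu}$.

It remains to split the filtration. Choose $F\in W\otimes\OO$ with $F(u)=0$ and $\rho^\ell F'(u)=1$. Define the derivation $\partial_F$ of $\wh\La$ by $\OO$-linearity in $F$. Let $\mathrm{eu}$ be the Euler derivation of $\La$, which multiplies each $z_G$ by $\ell$. Put
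\[
\delta=\tfrac1d\bigl(\ell\,\partial_F+(d-2)\,\mathrm{eu}\bigr).
\]
Since $H_{F,G}(u,u)=(2-d)F'(u)G(u)$, the vector field $\delta|_{\wh Z}$ vanishes along $X_1$. Its action on $\pp/\pp^2\cong W(-2u)$ is given by its linear part. For $G\in W(-2u)$ we have $H_{F,G}(u,v)=F'(u)G(v)$. So the quadratic form $H_{F,G}$ has differential $2G$ at $\rho^\ell\ev_u$. The variation of $F$ contributes nothing, as $H_{F_1,G}(u,u)=0$ for all $F_1\in W$. Hence $\delta$ acts on $\pp/\pp^2$ by the scalar $(2\ell+(d-2)\ell)/d=\ell$.

By the proof of Proposition \ref{prop:gr}, $I$ is nilpotent modulo $\pp\wh\La$. So it is the prime radical of $\pp\wh\La$, and $\delta$ preserves it \cite[14.2.3]{MR}. The derivation induced on $\BB$ is $\OO$-linear, hence inner. After subtracting an inner derivation from $\delta$, we may assume that it is zero.

Then $\gr\delta$ comes from an $\OO$-linear derivation of $\La'$ of degree $0$, which kills the idempotents and multiplies $W'$ by $\ell$. By Lemma \ref{lem:rigid}, extended $\OO$-linearly, this differs from the Euler derivation of $\La'$ by $\ad(\sum s_ke'_k)$ with $s_k\in\OO$. Subtract this inner derivation as well, and average over $\langle\gamma\rangle$.

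Now $\delta$ commutes with $\gamma$, preserves $\wh Z$, and acts on $I^j/I^{j+1}$ as multiplication by $j$. By completeness,
\[
\wh\La=\prod_{j\ge0}\ker(\delta-j)\cong\prod_{j\ge0}\gr^j\wh\La .
\]
This is a $\gamma$-equivariant algebra isomorphism, and it takes $\wh Z$ onto the completion of $\OO[W']$. \qed

\section{The local structure of cyclic Sklyanin algebras}\label{sec:local}

We now pass from points of rank one to all points of $X$. Let $X'$ and $X'_p$ denote the spaces $X$ and $X_p$ for $\La_{d-2}$, so that $\La^{[1]}$ is an algebra over $X'\times\mathbb A^2$.

\subsection{Spreading out the slice}

\begin{proposition}\label{prop:U}
Let $d\ge3$, and let $U\subset X\setminus0$ be the set of points at which the germ of $\La$ is isomorphic to a germ of $\La^{[1]}$.
\begin{enumerate}
\item If two such germs are isomorphic, then $\La$ and $\La^{[1]}$ become equivariantly isomorphic over a common \'etale neighborhood of the two points.
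\item The set $U$ is Zariski open and invariant, and it contains $X_1\setminus0$. If $d\ne4$, then $U=X\setminus0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both algebras are free over polynomial rings. An isomorphism of germs consists of a formal change of coordinates and an invertible matrix, subject to finitely many polynomial equations. Artin approximation \cite[Theorem 1.10]{Ar} gives a solution over the henselization which agrees with it modulo the square of the maximal ideal.

(2) Openness follows from (1), and $U\supset X_1\setminus0$ by Theorem \ref{thm:slice}. The grading shows that $U$ is stable under $\C^\times$. After averaging, the derivations $\partial_F$ commute with $\gamma$. View $\La$ as a holomorphic bundle of algebras on $X$. Then $\partial_F$ integrates to equivariant isomorphisms of this bundle covering the local flow of $\{z_F,-\}$, as in \cite[\S4]{BG}. So $U$ is invariant. Now apply Lemma \ref{lem:cones}(1) to $X\setminus U$.
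\end{proof}

\subsection{Conifold points}

\begin{proposition}\label{prop:four}
Let $d=4$. Take either $A=\La_4$ and $N=\ell^2$, or $A=Q_4(E,\tau)$ and $N=n$ with $n$ odd. At a point of $X\setminus X_1$, each block of the completion of $A$ is
\[
M_N(\C[[t_1,\dots,t_4]])\qquad\text{or}\qquad\wh\Gamma_{a,N-a}[[t]]\quad\text{with }0<a<N .
\]
The second kind occurs only over the vertex lines of the four singular quadrics containing $X_1$.
\end{proposition}

\begin{proof}
\emph{The center.} Let $Y_A$ be the spectrum of the center of $A$. The cone $X\setminus U$ misses $X_1\setminus0$, so it has codimension at least $2$. Apply Proposition \ref{prop:U}(1), Example \ref{ex:low} and, for $Q_4$, Lemma \ref{lem:untwist}. They show that outside codimension $2$ the algebra $A$ is Azumaya of degree $N$, the variety $Y_A$ is smooth, and $Y_A\to X$ has ramification indices at most $2$. The center is the kernel of a map of free $Z_0$-modules, so it satisfies Serre's condition $S_2$. Hence $Y_A$ is normal.

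The branch divisor of $Y_A\to X$ is invariant. By Lemma \ref{lem:cones}(2) it is a union of quadrics containing $X_1$. Only one such quadric $\{q=0\}$ passes through a given point of $X\setminus X_1$. There it is smooth, or the product of a line and an ordinary surface double point. In both cases the local fundamental group of its complement is $\Z$. By purity of the branch locus, $Y_A$ is locally $\{w^j=q\}$ with $j\le2$. So it is smooth, except possibly over a vertex line, where it can be the product of a conifold and a line.

The algebra $A$ is maximal Cohen--Macaulay over its center. At a smooth point it is therefore free. The determinant of $A\otimes A^{op}\to\End(A)$ is then a unit in codimension one, hence a unit. So $A$ is Azumaya at smooth points, which gives the first kind of block.

\emph{The singular points.} By the $\C^\times$-action, the block at a singular point is $A_1[[t]]$. Here $A_1$ is a maximal Cohen--Macaulay algebra over $\wh R\cong\C[[w,x_1,x_2,x_3]]/(w^2-q)$, Azumaya off the closed point. We have $\wh R/(w)=\C[[s_1,s_2]]^{\pm1}$. Let $A_2$ be the reflexive hull of the pullback of $A_1/wA_1$ to $\C[[s_1,s_2]]$. It is free, so $A_2\cong M_N(\C[[s_1,s_2]])$ by the same determinant argument. Also $A_1/wA_1=A_2^{\pm1}$, since both sides are reflexive.

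The fixed ring of an involutive automorphism of $M_N(\C)$ contains $N$ nonzero orthogonal idempotents. They lift to $A_2^{\pm1}$, and then to idempotents $\varepsilon_1,\dots,\varepsilon_N$ of $A_1$. Thus each $\varepsilon_iA_1\varepsilon_j$ is maximal Cohen--Macaulay of rank one. By reflexivity,
\[
A_1\cong\End_{\wh R}\Bigl(\bigoplus_i\varepsilon_iA_1\varepsilon_1\Bigr).
\]
The class group of $\wh R$ is $\Z[\mathfrak a]$, and its maximal Cohen--Macaulay classes are $0$ and $\pm[\mathfrak a]$; see \cite[Chapter 12]{Yo}. So the summands lie in at most two classes, which are adjacent. Both occur, because $A_1$ has finite global dimension and $\wh R$ is singular. Hence $A_1\cong\wh\Gamma_{a,N-a}$ with $0<a<N$.
\end{proof}

\subsection{All points}
Let $0\neq F\in W$ and $z=z_F$. By Proposition \ref{prop:center}(3), there are arrows $f_j$ such that each cyclic rotation of $f_0\cdots f_{\ell-1}$ is a nonzero multiple of some $e_jz$. So all vertex idempotents become equivalent once $z$ is inverted. Let $A_F$ be the degree zero part of $e_0\La[z^{-1}]$. For every multiple $N$ of $\ell$ we obtain
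\begin{equation}\label{eq:cover}
\La^{(N)}[z^{-N/\ell}]\cong M_N(A_F)[z^{\pm N/\ell}].
\end{equation}

\begin{theorem}\label{thm:Lambda}
Let $d\ge1$, and let $\xi\in X$ have rank $p$.
\begin{enumerate}
\item If $2p<d$, the germ of $\La$ at $\xi$ is that of $\La^{[p]}$ at the origin.
\item If $2p=d+1$, it is a germ of $\La^{[p-1]}$ over a nonzero point for $\La_1$. In particular $\wh\La_\xi\cong M_{\ell^p}(\C[[t_1,\dots,t_d]])$.
\item If $2p=d$, each block of $\wh\La_\xi$ is
\[
M_{\ell^p}(\C[[t_1,\dots,t_d]])\qquad\text{or}\qquad M_{\ell^{p-1}}\bigl(\wh\Gamma_{k,\ell-k}[[t_1,\dots,t_{d-3}]]\bigr)\quad\text{with }0<k<\ell .
\]
The second kind occurs only in codimension at least $3$. For $d\ge4$, the germ is that of $\La^{[p-2]}$ over a point of rank $2$ for $\La_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d\le2$ use Example \ref{ex:low}. For $d=4$ use Theorem \ref{thm:slice} and Proposition \ref{prop:four}, where $\ell$ divides $a$ by \eqref{eq:cover}. For the other $d$ we use induction. By Proposition \ref{prop:U}, the germ at each $\xi\neq0$ is the germ of $\La^{[1]}$ at some point $(\xi',t)$. It suffices to show that $\operatorname{rank}\xi=\operatorname{rank}\xi'+1$.

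By the inductive hypothesis, the germ determines the rank of $\xi'$. Indeed, the dimensions of the simple modules separate all cases, except possibly a conifold block from the origin of $\La_2$. In these two cases the center is singular in codimension $3$ and $2$, respectively.

For $1\le p<d/2$, let $T_p$ be the set of $\xi\neq0$ with $\operatorname{rank}\xi'\le p-1$. It is invariant. By Proposition \ref{prop:U}(1) it is \'etale locally $X'_{p-1}\times\mathbb A^2$. So it is closed in $X\setminus0$, of pure dimension $2p$. We must show that $T_p=X_p\setminus0$.

Outside $T_p\cup\{0\}$, all simple modules have dimension greater than $\ell^p$. The only possible exception is the conifold locus when $2p=d-2$, and this locus has dimension less than $2p$. So \eqref{eq:small} shows that $X_p\setminus0$ is a component of $T_p$.

By Lemma \ref{lem:cones}(1), every component of $T_p$ contains a point of $X_1\setminus0$. By Theorem \ref{thm:slice}, such a point corresponds to the vertex of the irreducible cone $X'_{p-1}$. The completion of a graded domain is a domain, so $T_p$ has only one branch there. Since $X_p$ contains $X_1$, there are no other components.
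\end{proof}

\section{The local structure of the Sklyanin algebras $S$}

In this section we deduce the three theorems of the introduction.

\subsection{Proof of Theorem \ref{thm1}}\label{sec:all}
(1) Let $\xi\neq0$. By \eqref{eq:cover} for $N=\ell$ and $N=n$, the completion of $\La^{(n)}\cong S\rtimes\mu_n$ at the image of $\xi$ in $X/\mu_{n/\ell}$ is $M_{n/\ell}(\wh\La_\xi)$. Apply Theorem \ref{thm:Lambda} with $\gamma$ the identity.

(2) Complete \eqref{eq:fixed} at the image of $y$ in $X/\Sigma$. The group $\Z/n$ permutes the blocks of the completion of $\La^{(n)}$. So $\wh S_y$ is Morita equivalent to a block of $B\rtimes C$, where $B$ is one of these blocks and $C$ is its stabilizer. By (1), $\varepsilon B\varepsilon\cong\wh K$ for a basic idempotent $\varepsilon$ of $B$.

Basic idempotents are conjugate. So $\varepsilon(B\rtimes C)\varepsilon$ is generated over $\wh K$ by a unit $T$ whose $C$-degree is a generator. The closed subalgebra generated by $T^{|C|}\in\wh K$ is a finite product of complete local commutative $\C$-algebras. Hence it contains a $|C|$-th root of $T^{|C|}$, and this root commutes with $T$. Dividing by it, we may assume that $T^{|C|}=1$. Thus $\varepsilon(B\rtimes C)\varepsilon=\wh K\rtimes C$.

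The algebra $K$ is generated in degrees $0$ and $1$, with $K_0$ semisimple. So the degree filtration of $\wh K$ is its radical filtration. Averaging the Euler derivation over $C$ gives an equivariant isomorphism of $\wh K$ with its completed associated graded algebra. On the latter, $C$ acts by graded automorphisms.

(3) There are finitely many models $K$. The graded automorphisms of each form a linear algebraic group, in which the elements of order dividing $n$ lie in finitely many conjugacy classes. So the $\wh S_y$ lie in finitely many Morita classes. The dimensions of the simple $S$-modules are bounded, so there are finitely many isomorphism classes. Finally, $S/\mm_yS$ is the quotient of $\wh S_y$ by the maximal ideal of its center. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec:coprime}
Here $\ell=n$, and the generator of $\Z/n$ in \eqref{eq:fixed} is $\gamma=\gamma_{1,\nu}$ with $\nu\eta=2\tau$. Apply Theorem \ref{thm:Lambda} with this $\gamma$. The automorphism of $\La_{d-2p}$ is then $\gamma_{1-p\nu,\nu}$, and
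\[
(1-p\nu)\eta=(d-2p)\tau .
\]

For (2), form skew group algebras. The group acts on the matrix factor of $\La^{[p]}$ through a linear representation, so this factor splits off. For (1), take fixed rings and use Lemma \ref{lem:untwist}. The result is a matrix algebra over a local ring, so only one point of $Y$ lies over $\xi$.

If $2p=d+1$, the same lemma shows that $\wh S_y$ is a completion of $M_{n^{p-1}}(Q_1[t_1,\dots,t_{d-1}])$, where $Q_1$ is a polynomial ring in one variable. If $2p=d$, then $n$ is odd. The lemma shows that $\wh S_y$ is a completion of $M_{n^{p-2}}(Q_4(E,\tau')[t_1,\dots,t_{d-4}])$ over a point of rank $2$, where $\tau'$ has order $n$. Now Proposition \ref{prop:four} gives (3) and the formula in (4).

For $d=4$ and each $0<k<n$, there is a nonzero point of $Y$ carrying irreducible representations of dimensions $k$ and $n-k$ \cite[Theorem 1.4(1)]{WWY4}. So all $k$ occur. For larger $d$, the \'etale neighborhood of a point of $X_1\setminus0$ covers a Zariski neighborhood of the origin of $X'\times\mathbb A^2$. By scaling, every germ of $\La^{[1]}$ is then a germ of $\La$. So all $k$ occur by induction. \qed

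\subsection{Proof of Theorem \ref{thm3}}\label{sec:four}
We have $S\cong Q_4(E,\tau)$, where $\sigma$ is translation by $\pm2\tau$; see \cite{Sm2}. If $|\sigma|$ is odd, we may take $\tau$ of order $|\sigma|$. Then (1) follows from Theorem \ref{thm2}, since $Q_2$ is a polynomial ring.

Let $|\sigma|$ be even, and let $g_1,g_2$ be the central elements of degree $2$. By \cite[Theorem 1.2 and \S3.2]{WWY4}, the singular locus of $Y$ is the non-Azumaya locus, has pure dimension $2$, and meets $\{g_1=g_2=0\}$ only at the origin. Choose $g\in\{g_1,g_2\}$ with $g(y)\neq0$. The $g_i$ kill the point modules of $E$, so $y$ has rank $2$ by Lemma \ref{lem:simples}.

As in \eqref{eq:cover}, for even $N$ we have $(S\rtimes\mu_N)[g^{-N/2}]\cong M_{N/2}(A)[g^{\pm N/2}]$, with $A$ independent of $N$. So, where $g$ is invertible, the completions of $S\rtimes\mu_2$ and of $S\rtimes\mu_n$ have the same Morita classes. The proof of Theorem \ref{thm1}(2) therefore applies with $|C|\le2$, and with $K=\C[t_1,\dots,t_4]$ or $K=\Gamma[t]$.

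If $C$ acted trivially on the center of $K$, the non-Azumaya locus would have dimension at most $1$ near $y$. So $C=\Z/2$ acts faithfully on the center. The non-Azumaya locus is then the image of the fixed locus, together with the $t$-axis when $K=\Gamma[t]$. Hence the fixed locus has dimension $2$, and in the second case it contains the $t$-axis. For the polynomial ring this gives (2).

For $K=\Gamma[t]$, the involution fixes $t$, and its fixed locus in the conifold is a curve. If it exchanged the two vertices, it would transpose $(x_{ij})$ in suitable bases and fix a surface. So in suitable bases it multiplies $a_i$ by a sign $\alpha_i$ and $b_j$ by a sign $\beta_j$. It then multiplies $x_{ij}$ by $\alpha_i\beta_j$. The fixed locus is a curve only if $\alpha_1\ne\alpha_2$ and $\beta_1\ne\beta_2$. This gives (3). In both cases the number of simple modules is read off from the model.

It remains to find the fibers. In cases (1) and (2), dividing by the maximal ideal of the center kills the loops and all paths of length $2$. This leaves $\mathsf A_2$. In case (3), the maximal ideal of the center is generated by $t,x_{11},x_{22},x_{12}^2,x_{21}^2$. The lifts of $a_1,b_2$ to the quiver of $\Gamma\rtimes\Z/2$ form an oriented $4$-cycle, and the lifts of $b_1,a_2$ are the reversed arrows. The elements $x_{11},x_{22}$ give the paths of length $2$ that change direction, and $x_{12}^2,x_{21}^2$ give the cycles of length $4$. The cubic relations of $\Gamma$ follow from these, so the quotient is $\mathsf A_4$. \qed

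\end{document}
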